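# Faster evaluation of union–intersection expressions, with matching lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sets of $w$-bit words are preprocessed separately in linear space. We evaluate any union–intersection expression on $m$ such sets, of total size $n$, in expected time $O(n(\log w+\log^2 m)/w+k'+m\log^3(mw))$ on the standard word RAM. Here $k'$ counts the occurrences of output elements in the input. This improves the main theorem of Bille, Pagh and Pagh: $\log^2 w$ becomes $\log w$, and the dependence on the shape of the expression disappears. We also prove that $\Omega(n\log w/w)$ cell probes are necessary in near-linear space, even to test two sets for disjointness. The leading term of our bound is therefore optimal for $m\le 2^{\sqrt{\log w}}$.

## 1. Introduction

A query is an expression $f$ built from binary unions and intersections, with $m$ leaves. Leaf $i$ holds a preprocessed set $S_i$ of size $n_i$. For the upper bounds we assume $n_i\ge1$, since empty sets can be simplified away. Write
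$$n=\sum_i n_i,\qquad R=f(S_1,\dots,S_m),\qquad k=|R|,\qquad k'=\sum_i|S_i\cap R| .$$
Logarithms are binary.

### Previous results

**General expressions.** Let $\psi(v)$ be the set size at a leaf $v$, the sum of the children's values at a union, and their minimum at an intersection. Let $\psi^*(v)$ be the minimum of $\psi$ on the path from $v$ to the root. The main theorem of Bille, Pagh and Pagh [3] states the expected time bound
$$O\Big(k'+\sum_{v}\Big\lceil \frac{\psi^*(v)}{w}\log^2\frac{nw}{\psi^*(v)}\Big\rceil\Big),\tag{1}$$
where the sum is over all nodes. I know of no later improvement for general expressions.

**Intersections.** For the intersection of $m$ sets, [3] gives $O(n\log^2w/w+km)$; see also [5, 13]. The best later bounds are the following.

- Eppstein, Goodrich, Mitzenmacher and Torres [6] obtain $O(n\log w/w+k)$ for two sets, using fully random hashing.
- Goodrich [10] obtains $O(n\log w/w+km)$ for $m\le w^{O(1)}$, using an extra instruction that permutes subwords. Without it, his bound has $\log^2w$.
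- Pant and Williams [15] obtain $O(1+n\log w/w)$ for disjointness of two sets, using limited independence and $\mathrm{AC}^0$ instructions.

**Lower bounds.** The bound in [3] is $\Omega(n/(wm\log m)+(1-\frac{\log k}{w})k)$. Using [11] in its proof removes the factor $\log m$. That reduction cannot give more than $\Omega(n/w)$ for two-set disjointness, whose communication complexity is $O(n)$ [12].

### New results

Our algorithms always return the correct answer. A set $S$ is stored in $O(|S|)$ words and preprocessed in expected time $O(|S|w)$. All sets share one hash function and some constants, which take $O(w)$ words in total.

**Theorem 1.** Every union–intersection expression can be evaluated in expected time
$$O\Big(k'+m\log^3(mw)+\sum_{i=1}^m\frac{n_i}{w}\Big(\log w+\log^2\frac n{n_i}\Big)\Big).$$
The sum is $O(n(\log w+\log^2m)/w)$.

**Theorem 2.** For every $m$, the intersection of $m$ sets can be computed in expected time $O(n\log w/w+km+m\log^3w)$.

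The lower bounds are in the cell-probe model. Each set has its own table, which depends only on that set and on shared random bits. A set of at most $b$ elements uses at most $b2^\sigma$ cells, where $\log w\le\sigma\le w$. Linear space is covered by $\sigma=\log w$. An algorithm must be correct on all sets within the stated size bounds.

**Theorem 3.** Let $w$ be sufficiently large, and let the total size bound $n$ be at most $2^{w/3}$.

(a) Consider deciding, with error at most $1/10$, whether $S_0\cap(S_1\cup\dots\cup S_q)$ is empty, where $|S_i|\le n_i$ and $n_1,\dots,n_q\ge w$. On some input with empty result, the expected number of probes is at least
$$\sum_{i=1}^q\frac{n_i}{500w}\Big(\log\frac{n_0w}{n_i\sigma}-61\Big).$$

(b) Fix $\delta>0$. Let $m\ge2$, $m\sigma\le w^{1-\delta}$, $n\ge2mw$ and $k\le n/m$. Every zero-error algorithm for intersecting $m$ sets makes $\Omega(n\log w/w+km)$ expected probes on some input whose intersection has size at most $k$.

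With $q=1$ and $n_0=n_1$, part (a) gives $\Omega(n\log w/w)$ even in space $n2^{w^{0.99}}$. So the factor $\log w$ in [6, 15] cannot be removed when sets are preprocessed separately.

**Corollary 4.** Assume linear space, zero error and $w^2\le n\le2^{w/3}$.

1. For $2\le m\le w^{1-\delta}$ and $k\le n/m$, intersecting $m$ sets has worst-case expected complexity $\Theta(n\log w/w+km)$.
2. Let $f$ be any expression with at most $2^{\sqrt{\log w}}$ leaves and an intersection on every root-to-leaf path. Its worst-case expected complexity on inputs with empty result is $\Theta(n\log w/w)$.

### Comparison with (1)

Suppose $\psi^*(i)=\Theta(n_i)$ at every leaf, as happens for sets of equal size. Then the sum in Theorem 1 is bounded by the leaf terms of (1) alone.

For example, intersect two balanced unions of $m/2$ large sets of equal size. The coefficient of $n/w$ is:

| Algorithm | General $m$ | $m=2^{\sqrt{\log w}}$ |
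|---|---|---|
| [3] | $\log m\,\log^2(mw)$ | $\log^{2.5}w$ |
| [3], if arbitrary word operations had unit cost | $\log m\,\log(mw)$ | $\log^{1.5}w$ |
| Theorem 1, standard instructions | $\log w+\log^2m$ | $\log w$ |

When $\psi^*(i)\ll n_i$, bound (1) cannot hold as stated. For two disjoint sets of sizes $a\ge w$ and $a\sqrt w$ it gives $O(a\log^2w/w)$, while Theorem 3(a) requires $\Omega(a\log w/\sqrt w)$. Proposition 10 gives a valid form of the dependence on $\psi^*$.

Our bounds have some costs. The additive term is $m\log^3(mw)$ rather than $m$, which is negligible once $n/m\ge w\log^3(mw)$. Preprocessing takes $O(w)$ rather than $O(\log w)$ time per element, and the constants are large. For general expressions with large $m$, a gap remains between $\log(n/n_i)$ in the lower bound and $\log^2(n/n_i)$ in the upper bound.

### Approach

As in [3], we evaluate the expression on hash keys and verify the surviving elements exactly. There are two main changes.

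First, we evaluate a weight-balanced decomposition of the whole expression by Boolean circuits, using the bit positions of a word as parallel processors. False-positive rate about $2^{-g}$ then costs $O((g+\log(n/n_i))^2)$ gates per element of $S_i$.

Second, we run this filter twice. The first run has $g\approx\sqrt{\log w}$. Its survivors are extracted by a linear-size circuit, and only they enter the second run, which has $g=\Theta(\log w)$. The extraction circuit follows ideas of Pippenger [17] and of Asharov, Lin and Shi [2].

The lower bound is a richness argument [14]. It counts unordered sets of probed cells, an idea from [16, 18].

## 2. Hashing and tables

We use Boolean operations, shifts and integer arithmetic, and assume $n\le2^w$. We may assume that $w$ exceeds any fixed constant, because for bounded $w$ the following lemma already gives Theorems 1 and 2.

**Lemma 5** (essentially from [3]). Given lists $S_i'$ with $S_i\cap R\subseteq S_i'\subseteq S_i$, possibly with repetitions, one can compute $R$ in expected time $O(m+\sum_i|S_i'|)$.

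*Proof.* By monotonicity, $f(S_1',\dots,S_m')=R$. Evaluate bottom-up. A union concatenates two linked lists in constant time. An intersection of lists of lengths $p$ and $q$ uses hashing, takes expected time $O(1+p+q)$, and returns at most $(p+q)/2$ elements. Charge its cost to the elements removed. Remove duplicates at the end. ∎

**Notation.** Let $\omega=\lceil\log w\rceil$, and let $W$ be the largest power of two that is at most $w$. Define:

- $\langle x\rangle$ is the least power of two that is at least $\max(W,x)$;
- $\lambda(t)$ is the least power of two that is at least $10\max(t,10\omega)$;
- $\Lambda=\lambda(0)=\Theta(\log w)$.

### The hash function

Fix a large constant $K$ and a prime $p$ with $2^{Kw}<p<2^{Kw+1}$. Let $h(x)=P(x)/p\in[0,1)$, where $P$ is a random polynomial of degree less than $Kw$ over $\mathbb F_p$. The values of $h$ are $Kw$-wise independent. For $t\le Kw$, each value lies in a given dyadic interval of length $2^{-t}$ with probability at most $2^{1-t}$. All key lengths and all parameters $\lambda$ below are $O(w)$, and we choose $K$ large enough for them.

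For a power of two $B$, a *$B$-bucket* is a dyadic interval of length $1/B$. We say that it contains $x$ if it contains $h(x)$. The *$r$-key* of $x$ is the first $r$ bits of $h(x)$.

**Lemma 6.** Condition on the hash values of at most two fixed elements. Fix a set $A$, a $B$-bucket $\beta$ and an integer $\lambda\ge1$. Each of the following holds with probability at least $1-2^{-\lambda}$.

(a) The bucket $\beta$ contains fewer than $4|A|/B+2\lambda$ elements of $A$.

(b) Suppose each $x\in A$ has a fixed set $Y_x\not\ni x$ and a length $r_x$ with $|Y_x|+\lambda B\le\varepsilon2^{r_x}$, where $\varepsilon\le1$. Call $x$ *unlucky* if it shares its $r_x$-key with an element of $Y_x$. Then $\beta$ contains at most $24\varepsilon|A|/B+5\lambda$ unlucky elements.

*Proof.* Assume $A\neq\emptyset$. In each part, let $X$ be the count in question, leaving out the conditioned elements.

(a) We have $\mathbb E[X(X-1)\cdots(X-\lambda+1)]\le(2|A|/B)^\lambda$. Markov's inequality gives $\Pr[X\ge4|A|/B+\lambda-1]\le2^{-\lambda}$. Now add the two conditioned elements.

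(b) Let $Z$ count the sequences $(x_1,y_1,\dots,x_\lambda,y_\lambda)$ such that:

- the $x_a$ are distinct unconditioned elements of $A$;
- $y_a\in Y_{x_a}\setminus\{x_1,\dots,x_\lambda\}$, and $y_a$ lies in $\beta$;
- $x_a$ and $y_a$ have the same $r_{x_a}$-key.

If $y_a$ is a conditioned element or repeats an earlier $y$, there are at most $2\lambda$ choices for it. Otherwise it contributes a probability factor of at most $2/B$. Given the hash values of the $y$'s, each $x_a$ contributes a factor of at most $2^{1-r_{x_a}}$. Hence
$$\mathbb EZ\le\Big(\sum_{x\in A}2^{1-r_x}\big(2|Y_x|/B+2\lambda\big)\Big)^\lambda\le(4\varepsilon|A|/B)^\lambda .$$

Choose one colliding partner for each of the $X$ elements. The partner lies in $\beta$, since $2^{r_x}\ge B$. A loopless digraph of out-degree at most one is 3-colourable, so some set of at least $X/3$ of these elements contains none of its own partners. Thus $X/3\ge8\varepsilon|A|/B+\lambda$ implies $Z\ge(8\varepsilon|A|/B)^\lambda$, which has probability at most $2^{-\lambda}$. Again add the two conditioned elements. ∎

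### Bit-sliced tables

A *table* has $B\ge W$ buckets, where $B$ is a power of two. Each bucket has a flag bit and the same number of fixed-length slots. A slot for $x$ belongs to the bucket of $x$. It holds a valid bit and some of the hash bits that follow the bucket number.

The table *represents* $X$ if only elements of $X$ have valid slots, and every element of $X$ either has a valid slot or lies in a flagged bucket.

The first $\log W$ bits of a bucket number are its *lane*. We store together the $W$ buckets that differ only in their lane. Their corresponding bits share a word, with one bit position for each lane. One Boolean instruction then simulates one gate in all lanes. So applying a circuit with $\gamma$ gates per slot to all buckets of a table with $t$ slots takes time $O(t\gamma/w)$. Circuit depth does not matter, so we may use sequential scans.

We use two operations.

- **Coarsening** to $B'$ buckets, where $W\le B'\le B$, concatenates adjacent buckets and takes the OR of their flags. The bucket-number bits that are no longer implicit are written into the slots. These bits are the same in every lane.
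- **Sorting** $c$ slots of $F$ bits costs $O(F\log c)$ gates per slot. Here we use the existence of a deterministic data-oblivious sorting algorithm that runs in $O(c\log c)$ time [1, 9].

### The stored representation

For a power of two $\lambda$, let $T(S,\lambda)$ be the table with $\langle|S|/\lambda\rangle$ buckets of $6\lambda$ slots, each holding $\lambda$ hash bits. Slots are filled in hash order, and a bucket is flagged if it overflows. By Lemma 6(a), a given bucket is flagged with probability at most $2^{-\lambda}$.

This table has at least $|S|$ and at most $O(|S|+w\lambda)$ slots. It occupies $O(|S|\lambda/w+\lambda^2)$ words.

For each set $S$ we store:

1. its elements and their hash values, in hash order, together with a membership dictionary;
2. a dictionary giving the range of this array that lies in each nonempty $B$-bucket, for $B=W$ and for all powers of two $B\le|S|$;
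3. the tables $T(S,\lambda)$ for all powers of two $\lambda$ with $\Lambda\le\lambda=O(w)$ and $\lambda^2\le|S|$.

The dictionaries have linear size and constant lookup time [7]. The sizes in items 2 and 3 form geometric series, so the space is $O(|S|)$. Construction takes expected time $O(|S|w)$. A table with $\lambda^2>|S|$ is built at query time in $O(\lambda^3)$ steps.

Item 2 converts a slot into its element in constant time. Suppose some slots of such a table, with $t$ slots, carry a mark bit. To *list* the table means to output the marked elements and all elements of $S$ in flagged buckets. Using the standard constant-time search for a set bit in a word, this takes time $O(t/w)$ plus $O(1)$ per listed element and per flagged bucket.

## 3. The filter

In this section $n$ may be any number at least $\max(W,\sum_i n_i)$. Fix an integer $g$ with $\sqrt\omega\le g\le5\omega$. Put
$$\ell_i=\log(n/n_i),\qquad L=\log(nw),\qquad r=\lceil\log n\rceil+g,$$
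$$g_j=2^jg,\qquad \lambda_j=\lambda(g_j),\qquad B_j=\langle n2^{-3g_j}\rangle .$$
Here "key" means $r$-key. Since $w$ is large, $3\lambda_j^2\le2^{g_j}$.

The *class* $j(i)$ of leaf $i$ is the least $j\ge0$ with $g_j\ge4\ell_i+3$. Thus $g_{j(i)}=O(g+\ell_i)=O(L)$.

Leaf $i$ supplies a subset $X_i\subseteq S_i$, which may depend on $h$. It is represented by a table with $t_i$ slots, of one of two kinds.

- A *standard* table is $T(S_i,\lambda_{j(i)})$, possibly with some slots invalidated.
- A *compacted* table has $\langle n_i/\Lambda^2\rangle$ buckets of $O(\Lambda)$ slots, with enough hash bits to determine the keys. It is allowed only if $g=5\omega$ and $n_i\ge n/(2w)$. In that case $j(i)=0$.

Standard tables also determine the keys, because $\log(n_i/\lambda_{j(i)})+\lambda_{j(i)}\ge r$. If $n_i\ge n/(2w)$, then $g_{j(i)}\le10\omega$, so the standard table is $T(S_i,\Lambda)$ for every $g$.

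**Lemma 7.** There is a procedure with running time
$$O\Big(mL^3+\frac1w\Big(n+\sum_it_i(g+\ell_i)^2\Big)\Big)$$
that flags some $B_0$-buckets. Call the points and elements in those buckets *tainted*. Say that $x\in X_i$ *survives* if it is tainted or if
$$\mathrm{key}(x)\in f(\mathrm{key}(X_1),\dots,\mathrm{key}(X_m)).$$
The procedure has the following properties.

1. It marks exactly the valid input slots of survivors.
2. Every flagged input bucket is entirely tainted.
3. Condition as in Lemma 6. A fixed $B_0$-bucket is then flagged with probability at most $w^{-50}$ plus the probability that it contains a flagged bucket of a compacted input.

By monotonicity, every element of $X_i\cap f(X_1,\dots,X_m)$ survives.

*Proof.* **A balanced evaluation tree.** Regard $f$ as a Boolean formula. We build a tree $D$ with the same leaves and with out-degree at most two. Each node has a *state*, which is one of the four maps $\{0,1\}\to\{0,1\}$ and is determined by the states of its children. A bit is identified with a constant map. The state of the root will be the value of $f$.

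The construction is a standard weighted tree contraction. Give leaf $i$ weight $n_i$, and split the formula into heavy paths. The value at the top of a heavy path is a composition $\phi_1\circ\dots\circ\phi_q$. Here $\phi_q$ is the leaf at the bottom. Each other $\phi_a$ is $z\mapsto z\wedge v_a$ or $z\mapsto z\vee v_a$, where $v_a$ is the value of a light subtree.

Give each factor the weight of its leaf or light subtree. Compose the factors along a Gilbert–Moore tree [8]. This is an order-preserving binary tree in which an item of relative weight $\pi$ has depth at most $\log(1/\pi)+2$. Below each $\phi_a$ with $a<q$, attach the recursively built tree for its light subtree.

The route to leaf $i$ meets at most $\ell_i+1$ heavy paths, and the logarithms telescope. So leaf $i$ has depth at most $4\ell_i+3$ in $D$. Insert identity nodes directly above it to make its depth exactly $g_{j(i)}$.

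The *default state* of a node is its state when all leaves are 0. The *label* of a node lists three items for each step down from the root: the direction, the rule at the upper node, and the default state of the sibling, if there is one. This takes $O(1)$ bits per step. The tree, the default states and the leaf labels can be computed in time $O(mL^2)$.

For a key $y$, the *state of $v$ for $y$* is its state when leaf $i$ holds the bit $[y\in\mathrm{key}(X_i)]$.

**Forward pass.** We run rounds $j=J,\dots,0$, where $J$ is the largest class. Put $g_{-1}=0$. Round $j$ works on a table with $B_j$ buckets, which starts empty when $j=J$. Its records have the form (key, node label, state).

Only $r-\log B_j\le4g_j+1$ bits of a key are stored explicitly, so a record has $O(g_j)$ bits. A round has three steps.

*Step 1: insert.* Coarsen the input tables of class $j$ to $B_j$ buckets. This is possible because $n_i/\lambda_j^2\ge n2^{-3g_j}$. Append them bucket by bucket, taking the OR of the flags. Give each new record its leaf's label and state 1.

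The following invariant now holds for every key $y$ in an unflagged bucket and every node $v$ of depth $g_j$:

> A record for $(y,v)$ exists exactly when $y\in\mathrm{key}(X_i)$ for some leaf $i$ in the subtree of $v$. Every such record holds the state of $v$ for $y$.

*Step 2: lift.* Sort each bucket by key and label, with invalid slots last. Then move all records from depth $g_j$ up to depth $g_{j-1}$, one level at a time.

At each level, the records with a given key and a given parent node form a contiguous group. Two scans copy the direction and state of the group's first and last records to all its members. A child that has no record in the group is in its default state. So each member can compute the parent's state from its own label. One level costs $O(g_j)$ gates per slot.

All leaves below a node of depth greater than $g_{j-1}$ have class at least $j$ and have already been inserted. The invariant therefore passes to the parents.

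*Step 3: refine (only if $j\ge1$).* Keep only the first record of each group with equal key and node. Let $N_j=\sum_{j(i)\ge j}n_i$. We split the table into $B_{j-1}$ buckets of capacity
$$c_{j-1}=\lceil4N_j/B_{j-1}\rceil+2\lambda_{j-1}\min(m,2^{g_{j-1}}).$$

We do this by the usual oblivious bin placement. Add $c_{j-1}$ dummy records for each sub-bucket, and sort by sub-bucket with real records first. Scan with a counter to keep the first $c_{j-1}$ records of each sub-bucket. Sort again to move these to the front, in order.

A sub-bucket is flagged if its parent bucket was flagged or if it kept no dummy. The remaining dummies become invalid slots. Real records are lost only in flagged sub-buckets, so the invariant is preserved.

**Backward pass.** After round 0, mark each record whose state is 1 or whose bucket is flagged. Send the marks back through all steps, using the saved comparator outcomes. A record removed as a duplicate copies the mark of the record that was kept, by a scan. A real record lost through overflow is marked.

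Flags pass down to all sub-buckets, so lost records and flagged input buckets are tainted. For an untainted key, the invariant gives the correct root value. This proves properties 1 and 2. The backward pass has the same asymptotic cost as the forward pass.

**Time.** There are at most $2^{g_j}$ nodes of depth $g_j$, and $n/B_j\le2^{3g_j}$. So a bucket in round $j$ has $2^{O(g_j)}$ slots, dummies included. The round therefore costs $O(g_j^2)$ gates per slot.

Since $B_j\le W+2n2^{-3g_j}$, we have
$$B_jc_j=O(N_{j+1}+n2^{-g_j}+wmL).$$
Hence the total number of slots in round $j$ is
$$O\Big(\sum_{j(i)=j}t_i+N_{\max(j,1)}+n2^{-g_j/2}+wmL\Big).$$
Multiply by $g_j^2/w$ and sum over $j$. The $g_j$ grow geometrically, $\sum_jg_j^22^{-g_j/2}=O(1)$, and $n_i\le t_i$ whenever $j(i)\ge1$. This gives the stated time.

**Probability.** Fix a $B_0$-bucket, and let $\beta_j$ be the $B_j$-bucket that contains it. Apart from compacted inputs, a new flag on $\beta_j$ has two possible causes.

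- One of the standard input buckets of class $j$ inside $\beta_j$ is flagged. There are at most $2^{g_j}+2^{3g_j}$ of these.
- The refinement fills $\beta_j$. Then, for one of the at most $2^{g_j}$ nodes $v$ of depth $g_j$, the bound of Lemma 6(a) fails for the union of the sets $S_i$ below $v$.

These events concern the fixed sets $S_i$, so the dependence of $X_i$ on $h$ does not affect them. Each has probability at most $2^{-\lambda_j}$. Since $\lambda_j\ge5g_j+50\omega$, the total is at most $\sum_j2^{4g_j-\lambda_j}\le w^{-50}$. ∎

We call a run of the filter *short* if $g=\lceil\sqrt\omega\rceil$ and *long* if $g=5\omega$. We will use the estimate
$$mL^3=O\big(n/w+m\log^3(mw)\big).\tag{2}$$
It is immediate if $n\le(mw)^2$. Otherwise $m\le\sqrt n/w$ and $L^3=O(\sqrt n)$.

## 4. Compaction

A *block* of $S$ is a $\langle|S|/\Lambda^2\rangle$-bucket. It contains at most $\Lambda$ buckets of $T(S,\Lambda)$.

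**Lemma 8.** Suppose the marked slots of $T(S,\Lambda)$ are exactly the slots of elements of $M\subseteq S$. In time $O(|S|\omega/w+\omega^3)$ one can build a compacted table that represents $M$ and keeps all the stored hash bits. A block is flagged only if it contains a flagged bucket of $T(S,\Lambda)$ or more than $64\Lambda$ elements of $M$. Marks on the new table can be sent back to $T(S,\Lambda)$ within the same time.

*Proof.* We use constant-degree lossless expanders [4]. There are constants $d$ and $\alpha>0$ such that, for every large power of two $b$, there is an explicit bipartite graph with these properties:

- it has $b$ left vertices of degree $d$, and $b/2$ right vertices;
- every left set $X$ with $|X|\le\alpha b$ has at least $\frac34d|X|$ neighbours.

For such a set $X$, at least $d|X|/2$ right vertices receive exactly one edge from $X$. So at least half the vertices of $X$ have a private neighbour. Match each of these to its first private neighbour, remove them from $X$, and repeat. No remaining vertex is adjacent to a right vertex already used. After $O(\log b)$ iterations of $O(b)$ gates each, all of $X$ is matched.

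Moving $F$-bit records along the matching takes $O(bF)$ gates. So we can halve an array that holds at most $\alpha b$ records using $O(b(F+\log b))$ gates.

Now coarsen the table to blocks, and pad each block to a power of two $b=O(\Lambda^2)$ of slots. Count the marks in each block. If there are more than $64\Lambda$, flag the block and empty it. Halve the array of marked records repeatedly, as long as $64\Lambda\le\alpha b$. This leaves $O(\Lambda)$ slots.

Since $F=O(\Lambda)$ and the sizes decrease geometrically, a block costs $O(\Lambda^3)$ gates. This gives the time bound. Marks return along the saved matchings. The graphs depend only on $w$ and have size $O(\log^2w)$. ∎

In particular, a compacted table can be listed as in Section 2.

The next lemma collects estimates used in both upper bounds.

**Lemma 9.** Let $n\ge W$ be the size parameter of a run, and let $n_i\ge n/(2w)$. Condition on $h(z)$ for a fixed element $z$, and fix a block of $S_i$.

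(a) In a short run, the block contains a tainted point with probability at most $w^{-48}$.

(b) If $A$ is a fixed set with $|A|\le n_i/\Lambda$, the block contains at most $6\Lambda$ elements of $A$, except with probability $2^{-\Lambda}$.

(c) Suppose each $x$ in a fixed subset of $S_i$ has a fixed set $Y_x\not\ni x$. Suppose $r_x$ is the key length of some short run whose size parameter is at least $\max(W,n_i,|Y_x|)$. Then the block contains at most $29\Lambda$ unlucky elements, except with probability $2^{-\Lambda}$.

(d) Suppose every block of every compacted input to a long run is flagged with probability at most $w^{-47}$. Then, except with probability $O(w^{-5})$, the element $z$ is untainted in that run and shares its key with no other element of the underlying sets.

*Proof.* (a) The block meets at most $4w\Lambda^2\le w^2$ of the $B_0$-buckets. Apply Lemma 7.

(b) This is Lemma 6(a).

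(c) Apply Lemma 6(b) with $\lambda=\Lambda$ and $\varepsilon=1/\Lambda$. If $n'$ is the size parameter for $x$, then $|Y_x|+\Lambda B\le3\Lambda n'\le2^{r_x}/\Lambda$.

(d) There are at most $2w$ compacted inputs. So the $B_0$-bucket of $z$ contains at most $2w+2^{15\omega}\le w^{16}$ of their blocks. By Lemma 7, $z$ is tainted with probability at most $w^{-50}+w^{-31}$. It shares its key with probability at most $n2^{1-r}\le2w^{-5}$. ∎

## 5. Proof of Theorem 1

If $n<W$, replace $n$ by $W$. This changes the claimed bound by $O(\log^2w)$.

We interleave two algorithms and stop when either finishes. Both are always correct, so it suffices that one of them meets the time bound on each input.

**Algorithm A.** Make a long run on the standard tables, list the tables, and apply Lemma 5.

By Lemma 9(d), the lists have expected total length $O(k'+n/w^5)$. The expected number of flagged input buckets is $O(\sum_it_i/w)$. Since $t_i=O(n_i+wL)$, the expected time is
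$$O\Big(k'+mL^3+\frac{n\omega^2}{w}+\sum_i\frac{n_i\ell_i^2}{w}\Big).$$
If $k'>n/\sqrt w$, then $n\omega^2/w=O(k')$, and (2) gives the claimed bound.

**Algorithm B.** Call leaf $i$ *heavy* if $n_i\ge n/w^{1/4}$.

1. Make a short run on the standard tables.
2. For each heavy leaf, compact its set $M_i$ of survivors.
3. Make a long run, using $M_i$ at heavy leaves and $S_i$ at the others.
4. List the tables and apply Lemma 5.

Since $S_i\cap R\subseteq M_i\subseteq S_i$, the expression in step 3 still has value $R$. So the algorithm is correct.

Assume now that $k'\le n/\sqrt w$. Let $U=\bigcup_iS_i$. Condition on $h(z)$ for a fixed $z$, and fix a block of a heavy set $S_i$. Each element of $M_i$ is tainted in step 1, or lies in $R$, or is unlucky with $Y_x=U\setminus\{x\}$. Moreover,
$$|S_i\cap R|\le k'\le n_i/w^{1/4}\le n_i/\Lambda .$$

By Lemma 9(a)–(c), with probability at least $1-w^{-47}$ the block contains no tainted point and at most $35\Lambda$ elements of $M_i$. In that case it is not flagged, by Lemma 7(2) and Lemma 8.

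So Lemma 9(d) applies to step 3. Each $z\in S_i\setminus R$ is listed with probability $O(w^{-5})$, and flagged blocks contribute negligibly. Beyond the cost of steps 1–3, step 4 takes expected time $O(m+k'+n/w)$.

It remains to bound steps 1–3, which we do up to an additive $O(mL^3)$.

- Step 1 costs $O(\sum_in_i(\omega+\ell_i^2)/w)$.
- Step 2 costs $O(n\omega/w)$.
- In step 3, a heavy leaf has $t_i=O(n_i/\Lambda+w\Lambda)$ and $g+\ell_i=O(\omega)$. It contributes $O(n_i\omega/w)$.
- In step 3, any other leaf has $\omega=O(\ell_i)$. It contributes $O(n_i\ell_i^2/w)$.

Together with (2), this proves the time bound.

Finally, $\sum_in_i\ell_i^2=O(n\log^2m)$. Indeed, leaves with $n_i\ge n/m^2$ have $\ell_i\le2\log m$. Every other leaf contributes $O(\sqrt{nn_i})=O(n/m)$. ∎

### Very unequal sizes

**Proposition 10.** Write $\psi_i^*$ for the value of $\psi^*$ at leaf $i$. For any choice of leaves, their terms in the sum of Theorem 1 may be replaced by
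$$\psi_i^*\Big(1+\frac1w\log^2\frac n{\psi_i^*}\Big).$$

*Proof.* For a node $u$, let $C(u)$ be the leaves reached from $u$ by taking both children at unions and the child of smaller $\psi$ at intersections. Their sets have total size $\psi(u)$, and together they contain the value of $u$. All the $C(u)$ can be built as segments of linked lists in time $O(m)$.

For a chosen leaf $i$, take an ancestor $u$ with $\psi(u)=\psi_i^*$. Replace $S_i$ by its intersection with the union of the original sets in $C(u)$. This takes $O(\psi_i^*)$ lookups.

The result is unchanged. If $x\in R$, then the leaves that contain $x$ and all of whose ancestors contain $x$ suffice to put $x$ in $R$. All these leaves keep $x$.

It remains to represent a new set, of size $s\le\psi_i^*$. Its hash values are already stored, so bucket sorting and the dictionaries take expected time $O(s)$. The query needs at most two tables, each with $\lambda=O(\omega+\log(n/s))$.

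To build one, write each element's $\lambda$ bits into a packed field in constant time. Then bit-slice the fields by the usual recursive mask-and-shift transposition, which takes $O(\lambda\log\lambda)$ operations for each $W$ slots. Since $\lambda\log\lambda=O(w+\log^2(n/s))$, the total is $O(s+s\log^2(n/s)/w+L^3)$. Apply Theorem 1 to the new instance. ∎

## 6. Proof of Theorem 2

Let $m\ge2$, and let $S_1$ be a smallest set, of size $s$. For each $i$ with $n_i>ws$, look up all of $S_1$ in $S_i$, at cost $O(n_i/w)$. Let $X\subseteq S_1$ be the elements that pass all these tests, and invalidate the other slots in a copy of the valid bits of $T(S_1,\Lambda)$.

Let $I$ be the set of remaining indices $i\ge2$. If $I$ is empty, output $X$. Otherwise, for the analysis, fix for each $x\in X\setminus R$ an index $a(x)\in I$ with $x\notin S_{a(x)}$.

For $i\in I$, *run $i$* means the filter applied to the intersection of a subset of $S_1$ with a subset of $S_i$. Its size parameter is $\max(W,s+n_i)\le2ws$. All these runs use the standard tables $T(\cdot,\Lambda)$. So marks on $S_1$ from different runs are aligned and can be combined by bitwise AND.

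The algorithm is as follows.

1. For each $i\in I$, make short run $i$ on $(X,S_i)$. Let $M_1$ be the elements of $X$ that survive all these runs.
2. For each $i\in I$, make short run $i$ on $(M_1,S_i)$. Let $M_i$ be the survivors in $S_i$.
3. In the *sparse variant*, compact $M_1$ and every $M_i$. In the *dense variant*, compact only those $M_i$ with $n_i\ge\Lambda s$.
4. For each $i\in I$, make long run $i$ on $(M_1,M_i)$. Take the AND of the marks on the table of $M_1$. List that table, and test each listed element in all $m$ sets.

Elements of $R$ survive every run, so both variants are correct. We interleave them. We analyse the sparse variant when $k\le s/\Lambda$, and the dense variant otherwise.

**Blocks are rarely flagged.** Condition on $h(z)$ for a fixed $z$. We show that every compacted block is flagged with probability at most $w^{-47}$. A block contains a flagged stored bucket with probability at most $\Lambda2^{-\Lambda}$, so it remains to count elements.

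Consider first a block of $S_1$ in the sparse variant. An element $x\in M_1\setminus R$ is either unlucky with $Y_x=S_{a(x)}$ or tainted in run $a(x)$ of step 1. Conditioning also on $h(x)$, Lemma 7 shows that the expected number of elements of the second kind in the block is at most $(2\Lambda^2+1)w^{-50}$. By Lemma 9(b) and (c), the block therefore contains at most $35\Lambda$ elements of $M_1$, except with probability $w^{-48}$.

Now consider a block of $S_i$, where $i\in I$ and $M_i$ is compacted. It too contains at most $35\Lambda$ elements of $M_1$, except with probability $w^{-48}$. In the sparse variant this holds because it lies inside a block of $S_1$. In the dense variant it follows from Lemma 9(b) with $A=S_1$.

Every element of $M_i\setminus M_1$ is tainted in step 2 or unlucky with $Y_x=S_1\setminus\{x\}$. By Lemma 9(a) and (c), the block contains at most $35\Lambda+29\Lambda=64\Lambda$ elements of $M_i$, except with probability $O(w^{-48})$. This proves the claim.

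**Cost of verification.** An element $z\in S_1\setminus R$ is listed only if it lies in a flagged bucket of the table of $M_1$, or if it lies in $X$ and survives long run $a(z)$. By the claim and Lemma 9(d), this has probability $O(w^{-5})$. The tests take expected time $O(km+sm/w^5)$, and $sm\le n$.

**Cost of the runs.** We use Lemma 7, Lemma 8, estimate (2) with $m=2$, and the fact that $x\log^2(y/x)=O(y)$ for $x\le y$. Together they show that each short run $i$, and each compaction, costs $O(n_i\omega/w+\omega^3)$. So does the contribution of compacted inputs to long run $i$.

Uncompacted inputs to a long run occur only in the dense variant, and their underlying sets have size less than $\Lambda s$. Each contributes
$$O(\Lambda s\omega^2/w+\omega^3)=O(s/\Lambda+\omega^3)=O(k+\omega^3).$$
Summing over $i\in I$ proves the theorem. ∎

## 7. Lower bounds

Let $u=2^w$. We identify a list of words with the set of its entries. Let $\mu$ be the uniform distribution on pairs of lists
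$$A=(x_1,\dots,x_a),\qquad B=(y_1,\dots,y_b).$$
Let $\nu$ be obtained from $\mu$ by choosing $i\le a$ and $j\le b$ uniformly and overwriting $y_j$ with $x_i$.

**Lemma 11.** Let $\mathcal A$ and $\mathcal B$ be families of lists of lengths $a$ and $b$, with uniform measures at least $2^{-\alpha}$ and $2^{-\beta}$. If $\nu(\mathcal A\times\mathcal B)\le\frac12\mu(\mathcal A\times\mathcal B)$, then
$$\alpha\ge\frac a{240}\,2^{-3\beta/b}.$$

*Proof.* Let $p$ be the distribution of a random entry of a random list in $\mathcal A$. Define $q$ from $\mathcal B$ in the same way. Bayes' rule gives
$$\frac{\nu(\mathcal A\times\mathcal B)}{\mu(\mathcal A\times\mathcal B)}=u\sum_zp(z)q(z).$$
Let $E=\{z:up(z)<3/4\}$. The hypothesis gives $\frac34(1-q(E))\le\frac12$, so $q(E)\ge1/3$.

Write $D(\cdot)$ for the Kullback–Leibler divergence from the uniform distribution, in bits. Subadditivity and concavity of entropy give $D(p)\le\alpha/a$ and $D(q)\le\beta/b$.

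The function $\varphi(x)=x\ln x-x+1$ is nonnegative, and it exceeds $1/30$ on $[0,3/4]$. Therefore
$$\frac\alpha a\ge D(p)\ln2=\frac1u\sum_z\varphi(up(z))\ge\frac{|E|}{30u}.$$
By the data-processing inequality applied to the event $E$,
$$\frac\beta b\ge D(q)\ge\frac13\log\frac u{|E|}-1 .$$
So $|E|/u\ge2^{-3\beta/b}/8$. Combining the two estimates proves the lemma. ∎

Fix a deterministic encoding of lists $B$ as tables of $b2^\sigma$ cells. For a set $P$ of cells and contents $c$, let $\mathcal B_{P,c}$ be the family of lists whose table has contents $c$ on $P$. Call a rectangle *good* if its $\nu$-measure is at most half its $\mu$-measure. Put
$$\rho=\frac{aw}{b\sigma}.$$

**Lemma 12.** Let $b\ge w$ and $a\le 2^w$, and let $t\ge b/w$ be an integer. Suppose that for each $(P,c)$ with $|P|\le t$ we are given a family $\mathcal A_{P,c}$. Suppose the good rectangles among the $\mathcal A_{P,c}\times\mathcal B_{P,c}$ cover $\mu$-measure at least $1/2$. Then
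$$t\ge\frac b{25w}(\log\rho-11).$$

*Proof.* The claim is trivial if $t\ge b$. Otherwise, the number $Q$ of possible sets $P$ satisfies
$$\log Q\le t\log(eb2^\sigma/t)\le3\sigma t .$$

For fixed $P$, the families $\mathcal B_{P,c}$ are disjoint. So the rectangles in which $\mathcal A_{P,c}$ has measure below $1/(8Q)$ have total measure at most $1/8$. There are at most $Q2^{tw}$ rectangles. So those in which $\mathcal B_{P,c}$ has measure below $1/(8Q2^{tw})$ also have total measure at most $1/8$.

Some good rectangle is of neither kind. Lemma 11 applies to it with $\alpha=6\sigma t$ and $\beta=7wt$. With $\tau=tw/b$, this gives $\tau2^{21\tau}\ge\rho/1440$. Hence $2^{22\tau}\ge\rho/2^{11}$. ∎

In both applications, $e_i$ will be an expected number of probes into table $i$, and we take
$$t=\lceil\max(20e_i,\,b/w)\rceil\le20e_i+2b/w .$$
The conclusion of Lemma 12 then becomes
$$e_i\ge\frac b{500w}(\log\rho-61).\tag{3}$$

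### Proof of Theorem 3(a)

Draw each $S_i$ as a list of $n_i$ independent uniform words. Let $G$ be the event that all the drawn words are distinct. Since $n\le2^{w/3}$, we have $\Pr[G]\ge0.99$. On $G$ the result is empty. Let $e_i$ be the expected number of probes into table $i$, given $G$.

Fix $i\ge1$, and take $A=S_0$ and $B=S_i$. Say that the algorithm *accepts* if it answers "empty" after at most $t$ probes into table $i$. Average over the random bits and the other sets. By Markov's inequality,
$$\mu(\text{accept})\ge0.99\,(1-0.1-0.05)\ge0.8 .$$
Under $\nu$ the result is nonempty, so $\nu(\text{accept})\le0.1$. We can therefore fix the random bits and the other sets so that
$$\mu(\text{accept})-2\nu(\text{accept})\ge0.6 .$$

Let $\mathcal A_{P,c}$ be the family of lists $A$ for which the algorithm, when its probes into table $i$ are answered from $c$, probes exactly the cells $P$ there and accepts. The rectangles $\mathcal A_{P,c}\times\mathcal B_{P,c}$ partition the accepted pairs. Those that are not good have total $\mu$-measure at most $2\nu(\text{accept})$. So the good ones cover measure at least $0.6$.

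Thus (3) holds with $a=n_0$ and $b=n_i$. All the $e_i$ refer to the same input distribution, so we may add these bounds over $i$. ∎

### Proof of Theorem 3(b)

**The term $n\log w/w$.** Put $a=\lfloor n/(m(m-1))\rfloor$ and $b=(m-1)a$. Then $b\ge n/(2m)\ge w$. Draw independent uniform lists $A_1,\dots,A_m$ of length $a$, and let $S_i$ be the concatenation of all the $A_j$ with $j\ne i$.

Define $G$ and $e_i$ as before. On $G$ the intersection is empty. For each $i$, the pair $(A_i,S_i)$ has distribution $\mu$.

Fix $i$. By Markov's inequality, we can fix the random bits so that, with probability at least $1/2$, the event $G$ holds and table $i$ receives at most $t$ probes. Let $\mathcal A_{P,c}$ be the family of lists that are disjoint from every list in $\mathcal B_{P,c}$. These rectangles have $\nu$-measure zero, so they are all good.

Suppose $G$ holds and the algorithm reads $(P,c)$ from table $i$. We claim that $A_i\in\mathcal A_{P,c}$. If not, some $B'\in\mathcal B_{P,c}$ contains an element $x\in A_i$. Replacing $S_i$ by $B'$ leaves the execution unchanged but puts $x$ in the intersection, which contradicts correctness.

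So (3) holds with $\rho=w/((m-1)\sigma)\ge w^\delta$. Summing over $i$ gives $\Omega(n\log w/w)$.

**The term $km$.** Let $k\ge1$. Let all $m$ sets equal one uniformly random $k$-set $Z$, and fix the random bits.

For each $i$, the pair $(P,c)$ read from table $i$ determines $Z$. Indeed, suppose $Z'\ne Z$ gave the same pair. Replacing only $S_i$ by $Z'$ would leave the execution on $Z$ unchanged but would change the correct answer.

There are at most $2^{3wk/5}$ pairs $(P,c)$ with $|P|\le k/5$. There are $\binom uk\ge2^{2wk/3}$ choices of $Z$. So at least half of the choices cause more than $k/5$ probes into table $i$. Summing over $i$ gives $\Omega(km)$.

The larger of the two bounds is at least half their sum. ∎

### Proof of Corollary 4

Take $\sigma=\log w$. In the stated ranges, the additive terms of Theorems 1 and 2 are $O(n/w)$. So part 1 follows from Theorems 2 and 3(b), and the upper bound in part 2 follows from Theorem 1.

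For the lower bound in part 2, choose a minimal set of leaves whose truth makes $f$ true. It has at least two members, because every root-to-leaf path contains an intersection. Put empty sets at all other leaves. Then $f$ computes the intersection of the chosen sets, and Theorem 3(b) applies with $k=0$. ∎

## References

1. M. Ajtai, J. Komlós, E. Szemerédi. Sorting in $c\log n$ parallel steps. *Combinatorica*, 1983.
2. G. Asharov, W.-K. Lin, E. Shi. Sorting short keys in circuits of size $o(n\log n)$. SODA 2021. arXiv:2010.09884.
3. P. Bille, A. Pagh, R. Pagh. Fast evaluation of union-intersection expressions. ISAAC 2007. arXiv:0708.3259.
4. M. Capalbo, O. Reingold, S. Vadhan, A. Wigderson. Randomness conductors and constant-degree lossless expanders. STOC 2002.
5. B. Ding, A. C. König. Fast set intersection in memory. *PVLDB*, 2011. arXiv:1103.2409.
6. D. Eppstein, M. T. Goodrich, M. Mitzenmacher, M. R. Torres. 2-3 cuckoo filters for faster triangle listing and set intersection. PODS 2017.
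7. M. L. Fredman, J. Komlós, E. Szemerédi. Storing a sparse table with $O(1)$ worst case access time. *J. ACM*, 1984.
8. E. N. Gilbert, E. F. Moore. Variable-length binary encodings. *Bell System Technical Journal*, 1959.
9. M. T. Goodrich. Zig-zag sort: a simple deterministic data-oblivious sorting algorithm running in $O(n\log n)$ time. STOC 2014. arXiv:1403.2777.
10. M. T. Goodrich. Answering spatial multiple-set intersection queries using 2-3 cuckoo hash-filters. 2017. arXiv:1708.09059.
11. A. Gronemeier. Asymptotically optimal lower bounds on the NIH-multi-party information complexity of the AND-function and disjointness. STACS 2009.
12. J. Håstad, A. Wigderson. The randomized communication complexity of set disjointness. *Theory of Computing*, 2007.
13. T. Kopelowitz, S. Pettie, E. Porat. Dynamic set intersection. WADS 2015. arXiv:1407.6755.
14. P. B. Miltersen, N. Nisan, S. Safra, A. Wigderson. On data structures and asymmetric communication complexity. *JCSS*, 1998.
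15. N. Pant, R. Williams. Beating trivial time for tricky triangle tasks. MFCS 2026. arXiv:2606.27727.
16. M. Pătraşcu, M. Thorup. Higher lower bounds for near-neighbor and further rich problems. FOCS 2006.
17. N. Pippenger. Self-routing superconcentrators. *JCSS*, 1996.
18. Y. Wang, Y. Yin. Certificates in data structures. ICALP 2014. arXiv:1404.5743.
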